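\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Near}{\textnormal{\textsc{Near}}}

\title{Computing $k$ Shortest Homotopically Distinct Paths\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polygonal domain with $n$ vertices and $h$ holes, and let $s,t\in P$.
The geometric $k$ shortest paths problem asks for the $k$ shortest $s$-$t$ paths that are pairwise non-homotopic.
The best previous algorithms, due to Eriksson-Bique et al.\ (SODA 2015), take $O(m\log n+k)$ and $O((k^3h+k^2n)\log(kn))$ time, where $m=O(n^2)$ is the size of the visibility graph.
In the worst case, both bounds are at least quadratic once $k\ge n^{1/3}$.
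We give an exact deterministic algorithm that runs in $O((n+k)\log^5(n+k))$ time, which is optimal up to a polylogarithmic factor for every $k$.
The algorithm finds the $k$ lifts of $t$ nearest to $s$ in the universal cover of $P$.
Its main ingredient is an amortized nearest neighbor structure that shares work among all paths making the same turn at an obstacle vertex.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a polygonal domain with $n$ vertices and $h\ge1$ holes.
A shortest path between two points $s,t\in P$ can be found in $O(n\log n)$ time~\cite{HS99}, but one path is often not enough.
A planner may need fallback routes, or several starting routes for an optimizer that cannot move a path across an obstacle~\cite{Sui,Yang}.
In a graph, Eppstein's algorithm~\cite{Epp} lists the $k$ shortest paths in time nearly linear in $k$ and the size of the graph.
In the plane, a shortest path can be perturbed by an arbitrarily small amount, so we must say when two paths count as different.
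The standard choice is to identify paths that are \emph{homotopic}, i.e., that can be deformed into each other within $P$ with their endpoints fixed.

\paragraph{Problem definition.}
Each homotopy class of $s$-$t$ paths contains a unique shortest path.
The \emph{geometric $k$ shortest paths problem} asks for the $k$ shortest of these paths in order of length, with ties broken arbitrarily.
The paths may cross themselves, and their total size may far exceed $n+k$.
As in~\cite{Epp}, the output is therefore implicit: for each path we return its length and a pointer from which its edges can be listed in time linear in their number.

\paragraph{Related work.}
Eriksson-Bique, Hershberger, Polishchuk, Speckmann, Suri, Talvitie, Verbeek, and Y{\i}ld{\i}z~\cite{EB} gave two algorithms.
The first takes $O(m\log n+k)$ time, where $m$ is the size of the visibility graph and can be $\Theta(n^2)$.
The second builds the $j$th shortest path map for every $j\le k$ in $O((k^3h+k^2n)\log(kn))$ time.
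They also showed that the $k$th map alone has worst-case size $\Theta(k^2h+kn)$.
Hence an algorithm that builds either the visibility graph or the map cannot run in time near $n+k$.
To our knowledge, it has remained open whether such a running time is possible.
In robotics, the problem has been approached by search with pruning~\cite{BLK,Sui,Yang}.

We also draw on work on geodesic nearest neighbors in a simple polygon.
Oh and Ahn~\cite{OA} and Agarwal, Arge, and Staals~\cite{AAS} represent Voronoi diagrams implicitly, so that their cost depends only polylogarithmically on the size of the polygon.
Brewer and Wang~\cite{BW} do so for additively weighted sites, and de Berg and Staals~\cite{dBS} treat $k$-nearest neighbor queries.

\subsection{Our results}

We solve the geometric $k$ shortest paths problem in $O((n+k)\log^3n\log^2(n+k))$ deterministic time.
For $k=n$, for example, the worst-case bound drops from $O(n^2\log n)$ to $O(n\log^5n)$.
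Since $\Omega(n+k)$ time is necessary, no algorithm can be faster by more than a polylogarithmic factor for any $k$.
The value $k$ need not be known in advance, and the bound also holds when $k$ paths in total are requested from different sources to the same $t$.
We do not construct the $k$th shortest path map.

The homotopy classes correspond to the lifts of $t$ in the universal cover of $P$.
We cover this space by a tree of \emph{tiles}, each of which stores nearby lifts of $t$ as its \emph{sites}.
A best-first search visits only $O(k)$ tiles, but a tile may have $\Theta(n)$ sites.
To avoid examining them all, we solve two subproblems.

\paragraph{Subproblem 1: Nearest sites in a tile.}
Given a visited tile and an interval of its sites, we need the site nearest to $s$.
Seen from the tile, $s$ is hidden behind a funnel with many vertices, and different sites are reached through different vertices.
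A single query can therefore be expensive.
We cache partial answers under the \emph{turns} (triples of consecutive vertices) of the funnel.
Only $O((n+k)\log n)$ distinct turns ever occur, and we prove that each of them accounts for $O(\log^2n)$ cached answers, however many funnels contain it.

\paragraph{Subproblem 2: Nearest sites across a diagonal.}
When all sites of an interval are reached through the same vertex, we need a nearest neighbor query across a diagonal, as in~\cite{AAS,BW}.
Those structures assume a preprocessed simple polygon, whereas our query points range over an infinite surface.
We give a version that uses nothing on the query side except the coordinates of the query point.

\paragraph{Outline.}
Section~\ref{sec:pre} collects the tools for handling geodesics.
Section~\ref{sec:algo} defines the tiles and presents the algorithm.
Sections~\ref{sec:interval} and~\ref{sec:gate} solve the two subproblems.

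\section{Preliminaries}
\label{sec:pre}

We use the real RAM, in which roots of constant-degree polynomials can be found in constant time.
We make two customary general position assumptions: no three points among $s$, $t$, and the vertices of $P$ are collinear, and every vertex has a unique shortest path to $t$.
Different homotopy classes may have equal lengths.

\paragraph{The universal cover.}
Let $X$ be the universal cover of $P$.
We fix a lift of $s$ and still call it $s$.
The lifts of $t$ are the \emph{targets}.
A \emph{copy} of an object in $X$ is its image under a deck transformation.
We store each point of $X$ by the coordinates of its projection, so data computed for an object also serve all its copies.

The following facts are standard~\cite{HS94}.
Any two points $x,y\in X$ are joined by a unique locally shortest path, the \emph{geodesic} $\pi(x,y)$, of length $d(x,y)$.
The geodesics from $s$ to the targets project to the shortest paths of the homotopy classes.
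Thus we want the $k$ targets nearest to $s$.

A triangulation of $P$ by diagonals lifts to a triangulation of $X$ whose dual graph is a tree.
Each diagonal splits $X$ in two; seen from one side, the other side is \emph{beyond} it.
A \emph{subpolygon} is the union of the triangles of a finite subtree.
It is a disk with all its vertices on its boundary, and it contains the geodesic between any two of its points.
We write $\Sigma(x,y)$ for the dual path from the triangle of $x$ to the triangle of $y$.

\paragraph{Funnels.}
Funnels in $X$ behave as in a simple polygon~\cite{HS94,LP}.
Let $e$ be a diagonal and $x$ a point not interior to $e$.
The \emph{funnel} $F(x,e)$ consists of the geodesics from $x$ to the endpoints of $e$.
Their last common point is the \emph{cusp}.
Their remaining parts form the \emph{chain} $u_0,\dots,u_r$, which runs from one endpoint of $e$ through the cusp to the other.
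If the cusp is an endpoint, the funnel is \emph{degenerate}, and all geodesics from $x$ to $e$ pass through the cusp.

Otherwise, the chain and $e$ bound a simple polygon in the plane with two concave sides.
Direct the chain edges away from the cusp.
Their extensions meet $e$ in order.
For $0<j<r$, the \emph{wedge} of $u_j$ is the open cone between the directions of the two chain edges at $u_j$.
A ray from $u_j$ with a direction in the wedge reaches the interior of $e$ without meeting a vertex, and it extends $\pi(x,u_j)$ as a geodesic.
For every funnel, $d(x,\cdot)$ is convex along $e$.

The \emph{anchor} of a target $c$ beyond $e$ is the last chain vertex of $F(s,e)$ on $\pi(s,c)$; for a degenerate funnel it is the cusp.
By general position, for $0<j<r$ the anchor is $u_j$ exactly when $\pi(u_j,c)$ starts in the wedge of $u_j$.

\paragraph{Stored geodesics.}
We store each geodesic, in both orientations, as a persistent balanced tree~\cite{ST} of its edges with subtree sizes and lengths.
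If $N$ bounds the number of edges, then searching, splitting, and concatenating take $O(\log N)$ time and leave the arguments intact.
A \emph{turn} of a geodesic is the projection of three consecutive vertices, taken up to reversal.
The next two lemmas are a simple variant of the method of Guibas and Hershberger~\cite{GH}.
We include proofs because we need to count turns.

\begin{lemma}\label{lem:join}
Suppose a diagonal $e$ separates $x$ from $y$, where either point may be an endpoint of $e$.
Given $F(x,e)$ and $F(y,e)$, we can compute $\pi(x,y)$ in $O(\log^2N)$ time.
All but at most two of its turns occur in the given funnels.
\end{lemma}
\begin{proof}
The two geodesics of a funnel agree up to the cusp and have distinct projections after it, so we can find the cusps by binary search.
Next we minimize the convex function $d(x,z)+d(y,z)$ over $z\in e$, by binary search on the breakpoints of the first term and then on those of the second.
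Each probe takes $O(\log N)$ time.
At the minimizer $z$, the paths $\pi(x,z)$ and $\pi(z,y)$ form $\pi(x,y)$, which is straight at $z$ unless $z$ is an endpoint.
So $\pi(x,y)$ consists of a prefix of a given geodesic, at most one new edge, and a reversed prefix of another.
\end{proof}

We call this operation a \emph{join}.
When $x=s$ and $y$ is a target, it also yields the anchor of $y$.

\paragraph{Centroid decomposition.}
We decompose the dual tree of a subpolygon with $n'$ triangles by removing a centroid triangle and recursing on the remaining subtrees.
The subtrees that arise, including the whole tree, are the \emph{components}.
Each triangle lies in $O(\log n')$ of them.

\begin{lemma}\label{lem:pairs}
After $O(n'\log n')$ joins of preprocessing, the geodesic between any two vertices of the subpolygon can be obtained with at most one join and $O(\log n')$ further time.
\end{lemma}
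\begin{proof}
For each component $C$, we store the geodesics from the corners of its centroid to all vertices of $C$.
We compute them by traversing $C$ from the centroid, with one join for each corner and new vertex.
Given vertices $v$ and $w$, choose a triangle at each, and take the smallest component containing both triangles.
If $v$ or $w$ is a corner of its centroid, then $\pi(v,w)$ is stored.
Otherwise a side of the centroid separates $v$ from $w$, and both funnels are stored.
\end{proof}

\section{Computing the $k$ shortest paths}
\label{sec:algo}

\subsection{The tree of tiles}

We first compute the shortest path map of $t$ in $O(n\log n)$ time~\cite{HS99}.
This is a subdivision of $P$ of size $O(n)$.
Each region has a \emph{root}, the first vertex (or $t$) on the shortest paths from its points to $t$.
The points with several shortest paths form the \emph{bisector edges} of the map.
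The map also gives the shortest path tree from $t$ to all vertices.
We use both to organize the homotopy classes; cut loci are used for a related purpose in~\cite{EW}.

\paragraph{Fences and labels.}
List the vertices visible from $t$ in angular order.
Between two consecutive ones, all rays from $t$ hit the same edge of $P$.
Connecting consecutive ones therefore gives a polygon in $P$ that is entirely visible from $t$.
We call it the \emph{star}.
The \emph{fences} are the edges of the star and the edges of the shortest path tree not incident to $t$.
The latter meet the star only at vertices, so the fences form a connected plane graph on all vertices of $P$.
We extend this graph to a triangulation of $P$ in $O(n\log n)$ time, and lift everything to $X$.

The union of the star and the fences is contractible.
Its lifts are disjoint connected sets $K_a$, one around each target $a$.
The vertices and fences in $K_a$ have \emph{label} $a$.
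Every point of the star or of a fence has a unique shortest path to $t$, and this path stays in their union.
Hence $a$ is the unique nearest target of every point of $K_a$.

\paragraph{Blocks and cells.}
Cutting $X$ along all fences leaves pieces that we call \emph{blocks}.
Since the fences connect all vertices of $P$, every cycle in the dual graph of $P$ crosses a fence.
Thus each block is a subpolygon that is a lift of one of the pieces of $P$.
Each lift of the star is a block.

The \emph{cell} $Q_a$ of a target $a$ is the union of all triangles having a vertex labeled $a$.
It contains $K_a$ and is connected in the dual tree.
Each vertex of $P$ has exactly one lift labeled $a$, so $Q_a$ has at most three copies of any triangle and is a subpolygon of size $O(n)$.
Blocks and cells are the \emph{tiles}.
A block and a cell are \emph{incident} if they share a triangle.

\begin{observation}\label{obs:sep}
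(a) If a fence has a label other than $a$, then $Q_a$ lies on one side of it.
(b) The vertices labeled $a$ in a block $B$ are connected by fences along $\partial B$.
(c) If $a$ is a nearest target of a point $x\in B$, then $Q_a$ is incident to $B$.
\end{observation}
\begin{proof}
(a) The connected set $K_a$ is disjoint from the fence and meets every triangle of $Q_a$.

(b) Join two such vertices by a simple path of fences.
If it leaves $B$, it does so at one endpoint of a boundary fence and returns at the other.
Replace each such excursion by that fence.

(c) This is clear if $a\in B$.
Otherwise $\pi(x,a)$ meets a boundary fence of $B$.
The meeting point also has $a$ as a nearest target, so this fence has label $a$.
\end{proof}

Root the dual tree at the triangle containing $s$, and let $B_0$ be the block containing $s$.
For a tile $R$, let $\tp(R)$ be its triangle closest to the root.
The \emph{entry fence} of a block $B\ne B_0$ is the edge between $\tp(B)$ and its parent triangle.

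\begin{lemma}\label{lem:tree}
The incidence graph of the tiles is a tree.
When it is rooted at $B_0$, the parent of $Q_a$ is the block containing $\tp(Q_a)$, and the parent of a block $B\neq B_0$ is $Q_a$, where $a$ is the label of its entry fence.
In both cases the top of the child lies in the parent.
\end{lemma}
\begin{proof}
Define parents as stated, and let $B$ and $Q_a$ be incident.
If $\tp(Q_a)\in B$, then $B$ is the parent of $Q_a$.
Otherwise, since the two subtrees intersect, $Q_a$ contains $\tp(B)$ and its parent triangle.
By Observation~\ref{obs:sep}(a), the entry fence of $B$ then has label $a$, so $Q_a$ is the parent of $B$.
Thus every incidence is a parent link.
Following a link never moves the top away from the root, and moves it closer whenever we leave a block.
So the links form a tree rooted at $B_0$.
\end{proof}

\paragraph{Sites.}
A star has no sites and is incident only to its own cell.
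The \emph{sites} of any other block $B$ are the targets $c$ with $Q_c$ incident to $B$.
Such a site \emph{leads to} $Q_c$.
It lies beyond a boundary fence of $B$, called its \emph{door}, which has label $c$ by Observation~\ref{obs:sep}(a).

Two targets $a,b$ are \emph{neighbors} if they are the two nearest targets along a lifted bisector edge.
By Observation~\ref{obs:sep}(c) and Lemma~\ref{lem:tree}, exactly one block $B(a,b)$ is then incident to both $Q_a$ and $Q_b$.
The \emph{sites} of $Q_a$ are the neighbors $b$ of $a$.
Such a site \emph{leads to} $B(a,b)$, and its door is its door in $B(a,b)$.

For a block $R$, let $R^+=R$.
For a cell $R$, let $R^+$ be the union of its incident blocks.
By Observation~\ref{obs:sep}(a), the doors of the sites of $R$ lie on $\partial R^+$, and they are distinct because their labels are.
We order the sites cyclically by their doors.

The sites that lead to the same tile are consecutive in this order, and we call them a \emph{run}.
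Indeed, let $R=Q_a$ and let $B$ be an incident block.
By Observation~\ref{obs:sep}(b), the vertices of $B$ not labeled $a$ span one arc of $\partial B$.
The other blocks of $R^+$ are attached to $B$ only along fences labeled $a$.
So this arc is part of $\partial R^+$, and the doors on it are exactly those of the sites leading to $B$.

\subsection{Algorithm description}

We explore the tree of tiles in best-first order, and call a tile \emph{open} once it has been reached.
A priority queue holds pairs $(R,I)$, where $R$ is open and $I$ is a nonempty interval of its sites made of whole runs.
The key of the pair is $\min_{c\in I}d(s,c)$.
Ties are broken in favor of blocks.
Whenever we open a tile, we insert the interval of all its sites that do not lead to its parent, if there are any.

We start by opening $B_0$.
If $B_0$ is the star around a target $a$, we also report the segment $sa$ and open $Q_a$.
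Then we repeat the following steps until $k$ paths have been reported.
\begin{enumerate}
\item Extract a pair $(R,I)$ of minimum key, and let $c\in I$ attain the key.
\item Remove the run of $c$ from $I$, and insert the at most two intervals that remain.
\item Open the tile to which $c$ leads. If $R$ is a block, report $\pi(s,c)$.
\end{enumerate}

\subsection{Algorithm correctness}

\begin{lemma}\label{lem:heap}
Let $B$ be a child of $Q_a$, and let $Q_c$ be a child of $B$.
Then $d(s,a)\le d(s,c)$, and some site $b$ of $Q_a$ that leads to $B$ satisfies $d(s,b)\le d(s,c)$.
\end{lemma}
\begin{proof}
If $b$ is a nearest target of a point $x\in\pi(s,c)$, then
\begin{equation}\label{eq:swap}
d(s,b)\le d(s,x)+d(x,b)\le d(s,x)+d(x,c)=d(s,c).
\end{equation}
Since $\Sigma(s,c)$ contains $\tp(Q_c)\in B$, the geodesic $\pi(s,c)$ meets the entry fence of $B$ at a point $z\in K_a$, and then the door of $c$ at a point $z'\in K_c$.
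Applying~\eqref{eq:swap} at $z$ proves the first claim.

The point $z$ is in the Voronoi region of $a$ among the targets, and $z'$ is not.
The boundary of this region in $X$ consists of lifted bisector edges.
So some point $x\in\pi(z,z')\subseteq B$ lies on such an edge, between $a$ and a neighbor $b$.
Observation~\ref{obs:sep}(c) gives $B(a,b)=B$, and applying~\eqref{eq:swap} at $x$ proves the second claim.
\end{proof}

Put $\lambda(Q_c)=d(s,c)$.
For a block $B\ne B_0$ with children, let $\lambda(B)$ be the least $\lambda$-value of a child.
If a site $b$ of the parent of $B$ leads to $B$, then $Q_b$ is a child of $B$.
By Lemma~\ref{lem:heap}, the nearest such site is therefore at distance exactly $\lambda(B)$, and $\lambda$ never decreases from a parent to a child.

The queue always holds exactly the sites that lead from open tiles to unopened children.
Suppose that Step~3 reports $c$ while $c'$ is still unreported, and let $R'$ be the first unopened tile on the way from $B_0$ to $Q_{c'}$.
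The queue contained a key of at most $\lambda(R')\le d(s,c')$, so $d(s,c)\le d(s,c')$.
A segment reported at the start is clearly a shortest path.
Each tile is opened only once, so the algorithm reports $k$ distinct nearest targets in order.

When Step~3 opens a block $B$, the extracted key is $\lambda(B)$, and so is the key of the interval inserted for $B$.
By the tie rule, the next iteration reports a path.
Hence there are at most $2k$ iterations.

\subsection{Algorithm implementation and time analysis}

All cells are copies of one another.
We preprocess one cell, and one block for each piece of $P$.
An open tile is a record that points to its preprocessed copy.

\begin{lemma}\label{lem:prep}
The preprocessed tiles have $O(n)$ triangles and sites in total.
In $O(n\log^3n)$ time we can build them, with their ordered sites and the structure of Lemma~\ref{lem:pairs}, so that:
(a) given a triangle of a tile, the closest triangle of a given incident tile can be found in $O(\log^2n)$ time; and
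(b) the geodesic from a site of a tile to a vertex of that tile can be found with $O(1)$ joins.
\end{lemma}
\begin{proof}
A block has at most one site per vertex, and each bisector edge of the map contributes two sites to the cell.
This gives the size bound.
By Observation~\ref{obs:sep}(b), one walk around a block partitions its vertices by label.
Gluing together, for all blocks and labels, the triangles that have a vertex with that label then yields the cell.

For (a), the common triangles of the two tiles form a subtree.
Fix one of them, and find the first common triangle on the dual path to it by binary search, using ancestor queries in the dual tree.
Starting this search at the triangle of a target locates its door in a block.
Starting it at the door of $b$ in $B(a,b)$ locates the boundary edge of $Q_a$ beyond which $b$ lies.
We sort the sites of the cell by these edges and then by their doors.

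To find the neighbors, take an interior point $x$ of each bisector edge and the segments from $x$ to the roots of the two adjacent regions.
Points on fences have unique shortest paths, so such a segment crosses no fence, except that a segment ending at $t$ crosses one edge of the star.
A binary search among the edges at the root, or among the edges of the star, thus identifies the block of $x$ and a vertex in it with the required label.
Duplicates are removed by sorting.

For (b), we store the paths of the shortest path tree.
They include the funnel from each site $c$ to its door.
With Lemma~\ref{lem:pairs}, a join across the door reaches any vertex of the block.
For a site $b$ of $Q_a$, the boundary edge found above is a side of a triangle of $B(a,b)$, so one more join across that edge reaches any vertex of $Q_a$.
\end{proof}

The algorithm needs two operations.
\begin{description}
\item[Open$(R)$:] Open $R$, which is $B_0$ or a child of an open tile.
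\item[Query$(R,I)$:] Given an open tile $R$ and an interval $I$ of its sites, none of which leads to the parent of $R$, return a site $c\in I$ nearest to $s$ together with $\pi(s,c)$.
\end{description}
Section~\ref{sec:interval} proves the following.

\begin{theorem}\label{thm:interval}
After $O(n\log^4n)$ preprocessing of $P$ and $t$, any sequence of $q$ Open and Query operations takes $O((n+q)\log^3n\log^2(n+q))$ time.
This holds even if the operations belong to searches from different sources.
\end{theorem}

\paragraph{Summary.}
We locate $s$ in the triangulation in $O(\log n)$ time~\cite{ST}.
Each iteration makes one Open, at most three Queries, and $O(1)$ queue operations.
Taking $q=O(k)$ in Theorem~\ref{thm:interval} gives our main result.

\begin{theorem}\label{thm:main}
Given a polygonal domain $P$ with $n$ vertices and two points $s,t\in P$, the $k$ shortest homotopically distinct $s$-$t$ paths can be computed in $O((n+k)\log^3n\log^2(n+k))$ time.
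For fixed $P$ and $t$, the same bound holds for any sequence of requests $(s_i,k_i)$ with $k_i\ge1$ and $k=\sum_ik_i$.
\end{theorem}

\section{Nearest sites in a tile}
\label{sec:interval}

This section proves Theorem~\ref{thm:interval}.
As in~\cite{AAS,BW}, we first reduce a query to sets of sites that a diagonal separates from the source.

\subsection{Groups and gates}

The \emph{foot} of a site $c$ of $R$ is the triangle of $R$ closest to $c$ in the dual tree.
Let $C$ be a component of $R$ with centroid $\tau$, and let $D$ be a side of $\tau$.
The sites that lie beyond $D$, as seen from $\tau$, and have their feet in $C$ form a \emph{group} with \emph{gate} $D$.
We ignore empty groups.
Each site is in $O(\log n)$ groups.
We orient $D$, and order the group by its doors along $\partial R^+$, from the first endpoint of $D$ to the second.

\begin{lemma}\label{lem:monge}
Let $a$ precede $b$ in a group with gate $D$.
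(a) If $z$ precedes $z'$ on $D$, then $d(a,z)+d(b,z')\le d(a,z')+d(b,z)$.
(b) If $s$ is not beyond $D$, then the anchor of $a$ does not come after the anchor of $b$ on the chain of $F(s,D)$.
\end{lemma}
\begin{proof}
The part of $R^+$ beyond $D$ is a disk.
The points $z,z'$, the door of $b$, and the door of $a$ appear on its boundary in this cyclic order.
Hence $\pi(a,z')$ and $\pi(b,z)$ meet, and exchanging their tails gives (a).

Part (b) is trivial for a degenerate funnel.
Otherwise $\pi(s,a)$ and $\pi(s,b)$ each meet $D$ in one point.
If the anchors were reversed, these points would be distinct and reversed, and the two geodesics would meet again after them.
This contradicts the uniqueness of geodesics.
\end{proof}

The next theorem is proved in Section~\ref{sec:gate}.

\begin{theorem}\label{thm:gate}
Let $S$ be a set of $\ell$ sites of a group with gate $D$, and suppose that $F(c,D)$ is stored for all $c\in S$.
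In $O(\ell\log^2n)$ time we can build a structure for the following queries.
Let $u$ be an endpoint of $D$, or a point such that the first edge of $\pi(u,c)$ crosses the interior of $D$ for every $c\in S$.
Given the coordinates of $u$, a site of $S$ nearest to $u$ is returned in $O(\log^2n)$ time.
\end{theorem}

For each group of each preprocessed tile, we compute the funnels from its sites to its gate by Lemma~\ref{lem:prep}(b).
We build a balanced binary tree on the ordered group, and equip each node $\nu$ with the structure of Theorem~\ref{thm:gate} for the sites below it.
The nodes have total size $O(n\log^2n)$, so the preprocessing takes $O(n\log^4n)$ time.

\paragraph{Opening a tile.}
For each open tile $R$, we store the geodesics from $s$ to the corners of $\tp(R)$.
Any other vertex $v$ of $R$ is separated from $s$ by a side of $\tp(R)$, so Lemmas~\ref{lem:join} and~\ref{lem:pairs} give $\pi(s,v)$ with $O(1)$ joins.
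For $B_0$, the three stored geodesics are segments.
For any other $R$, the triangle $\tp(R)$ lies in the parent and is the triangle of $R$ closest to the top of the parent.
We find it by Lemma~\ref{lem:prep}(a) and compute the three geodesics in the parent.

A group of $R$ is \emph{active} if its component contains $\tp(R)$ and $s$ is not beyond its gate.
There are $O(\log n)$ active groups, and we compute $F(s,D)$ for each of their gates.
Thus an Open makes $O(\log n)$ joins.

Every site $c$ that does not lead to the parent of $R$ is in an active group.
Indeed, by Lemma~\ref{lem:tree}, $\Sigma(s,c)$ passes through $\tp(R)$ and then the foot of $c$.
Take the smallest component containing both, and the side through which $\Sigma(s,c)$ leaves its centroid.

\subsection{Handling queries}

An interval $I$ meets each active group in at most two intervals, which are the disjoint union of $O(\log n)$ nodes.
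For each of these nodes $\nu$ we call a procedure $\Near(\nu)$, which returns a site of $\nu$ nearest to $s$.
We then compare the results, using one join for each.

The procedure uses a \emph{table}, a balanced search tree that is initially empty and is shared by all open tiles and all sources.
Its keys are pairs of a node of a preprocessed tile and a turn.
Let $D$ be the gate of the group of $\nu$.
The procedure computes the anchors in $F(s,D)$ of the first and last sites of $\nu$.
By Lemma~\ref{lem:monge}(b), all other anchors of $\nu$ lie between them.
There are three cases.

\begin{enumerate}
\item \emph{The two anchors are the same point $u$.}
We query the structure of Theorem~\ref{thm:gate} at $\nu$ with $u$.
\item \emph{They differ and lie strictly on the same side of the cusp.}
Let $u$ be the one closer to the cusp.
Let $\omega=(u^-,u,u^+)$ be the turn of the funnel at $u$, where $u^+$ is farther from the cusp.
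If the table has the key $(\nu,\omega)$, we return the site stored there.
Otherwise we recurse on both children of $\nu$, store the better result under this key, and return it.
\item \emph{Otherwise}, we recurse on both children and return the better result.
\end{enumerate}

Turns in keys are oriented as indicated, which at most doubles their number.

\begin{lemma}
$\Near(\nu)$ returns a site of $\nu$ nearest to $s$.
\end{lemma}
\begin{proof}
In Cases 1 and 2, the geodesics from $s$ to all sites of $\nu$ pass through $u$.
So a site of $\nu$ is nearest to $s$ if and only if it is nearest to $u$.
This settles Case 1, and Case 3 follows by induction.

For Case 2, it remains to check that the key determines which lift $u$ is, relative to the tile.
Suppose that the same key arises twice, and identify the two copies of the tile by a deck transformation.
The extension of $uu^+$ meets $D$ at a point $z$ that depends only on the key.
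On both occasions, the segment from $z$ back to $u$ is a lift of the same planar segment, starting at the same point of $X$.
Hence it ends at the same point $u$.
\end{proof}

\subsection{The size of the table}

A turn may belong to the funnels of very many tiles.
The following lemma shows that it is nevertheless used in few keys.

\begin{lemma}\label{lem:charge}
Each turn $\omega$ appears in $O(\log^2n)$ keys of the table.
\end{lemma}
\begin{proof}
Fix a lift $(u^-,u,u^+)$ of $\omega$, and let $W$ be the open cone between the directions of $u^-u$ and $uu^+$.
Consider a call that creates a key $(\nu,\omega)$.
Apply a deck transformation to its source and tile so that the turn of its funnel becomes the fixed lift.
We then have a source $s$, a tile $R$, and a group with component $C$, centroid $\tau$, and gate $D$.
The cone $W$ is the wedge of $u$ in $F(s,D)$, and $\nu$ contains a site $c$ with anchor $u$.
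As $\nu$ lies within the query interval, $c$ leads to a child of $R$.
We count the possibilities for $R$, for the group, and for $\nu$, without reference to $s$.

\paragraph{A dual path determined by the turn.}
For a point $p$ visible from $u$ in a direction in $W$, let $\sigma(p)$ be the sequence of triangles whose interiors the segment $up$ meets.
Let $\sigma_1$ be the longest common prefix of the sequences $\sigma(p)$ over all such points $p$ that are vertices of $X$.
At most one target is visible from $u$, since there is only one planar segment from $u$ to $t$.
If there is one, in a direction in $W$, let $\sigma_2$ be its sequence.
Both paths depend only on the fixed lift.

The edge of $\pi(s,c)$ after $u$ has a direction in $W$, and it ends at a vertex or at $c$.
Put $\sigma=\sigma_1$ in the first case and $\sigma=\sigma_2$ in the second.
Since $\pi(s,c)$ lies in the triangles of $\Sigma=\Sigma(s,c)$, the path $\sigma$ is a subpath of $\Sigma$.
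Moreover, $\sigma$ contains $\tau$ and crosses $D$.
This is clear for $\sigma_2$.
For $\sigma_1$, every ray in $W$ crosses $D$ before meeting a vertex, and all these rays reach $D$ along the same dual path, namely the one from the triangle at $u$ closest to $D$.

Now fix one of the two choices of $\sigma$, with first triangle $\tau'$ and last triangle $\tau''$.

\paragraph{There are $O(1)$ choices of $R$.}
Call the block containing $\tau''$ \emph{special}.
Also, for each label of a vertex of $\tau''$, if $\sigma$ crosses a fence with that label, call the block that it leaves at the first such crossing special.
There are at most four special blocks.

Let $B$ be the parent of $Q_c$.
We claim that $B$ is special if it contains a triangle of $\sigma$.
The path $\Sigma$ enters $Q_c$ at $\tp(Q_c)\in B$, stays in $Q_c$ from then on, and leaves $B$ through the door of $c$.
This door is the first fence labeled $c$ that $\Sigma$ crosses, because an earlier one would put a triangle of $Q_c$ before $B$.
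So either $\tau''\in B$, or $\sigma$ crosses the door and $\tau''$ has a vertex labeled $c$.
This proves the claim.

If $R$ is a block, then $R=B$ contains $\tau$ and is special.
Now let $R=Q_a$, so that $B$ is a child of $R$.
If $\tau'$ or $\tau''$ lies in $Q_a$, then $a$ is one of at most six labels.
Otherwise, since $\tau\in Q_a$, the entire subpath $\Sigma\cap Q_a$ lies within $\sigma$.
This subpath crosses the entry fence of $B$, which has label $a$.
Hence $B$ is special, and $a$ is the label of the fence through which $\sigma$ enters $B$.
In total there are at most $4+6+4$ choices of $R$.

\paragraph{There are $O(\log n)$ choices of the group.}
Fix $R$, and let $\tau^*$ be the last triangle of $\sigma$ in $R$.
On $\Sigma$, it lies between $\tau$ and the foot of $c$, possibly coinciding with one of them.
Both belong to the subtree $C$, and so does $\tau^*$.
Only $O(\log n)$ components contain $\tau^*$.
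Given $C$, the gate is the side through which $\sigma$ leaves its centroid.

\paragraph{There are $O(\log n)$ choices of $\nu$.}
Fix the group.
Its sites with anchor $u$ are those whose geodesic from $u$ starts in $W$, so this set does not depend on $s$.
It is an interval by Lemma~\ref{lem:monge}(b).
The node $\nu$ contains a site inside this interval and a site outside it, and a balanced tree has $O(\log n)$ such nodes.
\end{proof}

\subsection{Time analysis}

Every geodesic that we compute lies in a subpolygon formed by $O(q)$ tiles.
Thus $N=O(nq)$, and a join takes $O(\log^2(n+q))$ time.

The funnels $F(s,D)$ are assembled from single edges by the $O(n\log n)$ preprocessing joins of Lemma~\ref{lem:pairs} and the $O(q\log n)$ joins made by Open.
Joins made during queries do not contribute to them.
By Lemma~\ref{lem:join}, these funnels contain $O((n+q)\log n)$ distinct turns altogether.
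By Lemma~\ref{lem:charge}, the table receives $O((n+q)\log^3n)$ keys.

A node in Case 3 straddles one of two positions in its group: the position where the anchors reach the cusp, or the position where they pass it.
So each Query has $O(\log^2n)$ calls in Case 3, in addition to its $O(\log^2n)$ initial calls.
Every call that is not initial is made by a call in Case 3 or by a call that adds a key.
The total number of calls is therefore $O((n+q)\log^3n)$.
Apart from recursion, a call makes $O(1)$ joins, $O(1)$ table operations, and at most one query of Theorem~\ref{thm:gate}, in $O(\log^2(n+q))$ time.
This dominates the cost of the Open operations and proves Theorem~\ref{thm:interval}.

\section{Nearest sites across a diagonal}
\label{sec:gate}

It remains to prove Theorem~\ref{thm:gate}.
We replace everything on the query side of $D$ by an empty half-plane, and build an implicit Voronoi diagram there.
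As in~\cite{BW}, we keep an ordered list of sites and delete a site when the two sites next to it cut it off.
We order the deletions by distance from the line of $D$, and we allow ties, since two targets can be equidistant from every point of an open set.

\subsection{Distance functions in a half-plane}

Place $D$ on the $x$-axis, oriented from left to right, with the query side locally above it.
Let $H$ be the open upper half-plane.
For $c\in S$ and $p\in H$, define
\[
f_c(p)=\min_{z\in D}\bigl(d(c,z)+|zp|\bigr).
\]
This function is $1$-Lipschitz and is described by $F(c,D)$, which has $O(n)$ edges.
The upward extensions of the chain edges, called \emph{separators}, divide $H$ into one region for each chain vertex $v$, in which $f_c(p)=d(c,v)+|vp|$.
A degenerate funnel has only the region of its cusp.
Each region is swept by rays from its vertex.
Altogether, for each real $\theta$ there is exactly one such ray $\rho_c(\theta)$ in $H$ with direction $(\theta,1)$.
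These rays partition $H$, they move to the right as $\theta$ grows, and $f_c$ increases at unit speed along each of them.

If the first edge of $\pi(u,c)$ crosses the interior of $D$, then this edge follows a ray of $c$, so $d(u,c)=f_c(u)$.
We precompute the answers for the two endpoints of $D$.
It then suffices to minimize $f_c(u)$ over $c\in S$ for $u\in H$.

Write $a<b$ if $a$ precedes $b$ in the group.
We say that $a$ \emph{beats} $b$ at $p$ if $f_a(p)<f_b(p)$, or if $f_a(p)=f_b(p)$ and $a<b$.

\begin{lemma}\label{lem:mono}
(a) If $a<b$, then $f_a-f_b$ is nondecreasing from left to right on every horizontal line in $H$.
(b) For any sites $a,b$, the function $f_b-f_a$ is nondecreasing upward along each ray of $b$.
\end{lemma}
\begin{proof}
(a) Let $p$ be to the left of $p'$ at the same height.
Let $z$ attain $f_a(p')$, and let $z'$ attain $f_b(p)$.
If $z$ is not to the right of $z'$, the segments $zp'$ and $z'p$ meet, so $|zp|+|z'p'|\le|zp'|+|z'p|$.
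Otherwise, Lemma~\ref{lem:monge}(a) gives $d(a,z')+d(b,z)\le d(a,z)+d(b,z')$.
Either inequality implies $f_a(p)+f_b(p')\le f_a(p')+f_b(p)$.

(b) Along the ray, $f_b$ increases at unit speed, while $f_a$ is $1$-Lipschitz.
\end{proof}

For $a<b<c$, let $Y(a,b,c)$ be the set of heights of the points of $H$ at which $b$ beats both $a$ and $c$.
By Lemma~\ref{lem:mono}(b), it is an \emph{initial interval}: it has the form $(0,y)$ or $(0,y]$, and may be empty or unbounded.
Initial intervals are totally ordered by inclusion.

\begin{lemma}\label{lem:triple}
$Y(a,b,c)$ can be computed in $O(\log^2n)$ time.
\end{lemma}
\begin{proof}
Let $Y_a(\theta)$ be the initial interval of heights at which $b$ beats $a$ on $\rho_b(\theta)$, and define $Y_c(\theta)$ in the same way.
Then $Y(a,b,c)=\bigcup_\theta\bigl(Y_a(\theta)\cap Y_c(\theta)\bigr)$.

We first compute $Y_a(\theta)$ for a given $\theta$ in $O(\log n)$ time.
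We find $\rho_b(\theta)$ by searching the chain of $b$.
Then we descend the search trees of the chain of $a$, maintaining the open interval of heights whose membership in $Y_a(\theta)$ is undecided.
If the current separator crosses $\rho_b(\theta)$ within this interval, we evaluate $f_a$ and $f_b$ at the crossing in constant time and shrink the interval.
The undecided part of the ray is now on one side of the separator, which tells us where to descend.
At the end it lies in a single region of $a$, and we finish in constant time.
The same method gives $Y_c(\theta)$.

By Lemma~\ref{lem:mono}(a), $Y_a(\theta)$ grows and $Y_c(\theta)$ shrinks as $\theta$ increases.
Hence the condition $Y_a(\theta)\subseteq Y_c(\theta)$ holds up to some threshold and fails after it.
We apply Megiddo's parametric search~\cite{Meg} to this condition.
We maintain an interval $(\theta_1,\theta_2)$, initially the whole line, such that the condition holds at $\theta_1$ and fails at $\theta_2$ whenever these are finite.
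We run the above procedure for an unspecified $\theta$ in this interval.
Each of its $O(\log n)$ branches tests a semialgebraic condition of constant complexity on $\theta$, whose outcome changes at $O(1)$ values.
We run the procedure at those values and shrink the interval until the outcome is constant on it.

After $O(\log^2n)$ time, $Y_a$ and $Y_c$ have descriptions of constant complexity on $(\theta_1,\theta_2)$, so the union over this interval takes constant time to compute.
The values $\theta\le\theta_1$ contribute exactly $Y_a(\theta_1)$, and the values $\theta\ge\theta_2$ contribute exactly $Y_c(\theta_2)$.
\end{proof}

\subsection{Construction and queries}

Let $L_0$ be the ordered list of $S$.
While $L_j$ has at least three sites, choose consecutive sites $a,b,c$ with the smallest $Y(a,b,c)$, call this interval $Y_j$, and delete $b$ to obtain $L_{j+1}$.
We keep the triples in a heap, and each deletion creates at most two new ones.
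We store the lists in a persistent search tree in which each site is recorded with its successor.
We also store the unions $Y_0\cup\dots\cup Y_j$.
By Lemma~\ref{lem:triple}, the construction takes $O(\ell\log^2n)$ time.

Let $u\in H$ have height $y$, and let $c^*$ be the site that beats all others at $u$.
By binary search on the unions, we find the first $j$ with $y\in Y_j$.
If there is none, we let $L_j$ be the last list.
A site deleted before step $j$ does not beat both adjacent sites anywhere at height $y$, so $c^*\in L_j$.

Now let $a,b,c$ be consecutive in $L_j$.
Since $y\in Y_j\subseteq Y(a,b,c)$, the site $b$ beats $a$ and $c$ at some point $p$ of height $y$.
If $a$ beats $b$ at $u$, then by Lemma~\ref{lem:mono}(a) $u$ is to the left of $p$, and hence $b$ beats $c$ at $u$.
Thus, once a site of $L_j$ beats its successor at $u$, so does every later site that has a successor.
It follows that $c^*$ is the first site that beats its successor, or the last site if there is none.
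One descent in the search tree finds it with $O(\log n)$ evaluations of functions $f_c$, each taking $O(\log n)$ time.
This proves Theorem~\ref{thm:gate}, and completes the proof of Theorem~\ref{thm:main}.

\end{document}
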